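\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Lab}{\mathrm{Lab}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pp}{\mathfrak{p}}

\title{On Basis Theorems for Free Derivations and Free Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ritt--Raudenbush basis theorem fails for derivations that do not commute.
We show that it survives in free algebras: over any field, a finitely generated
free commutative algebra with finitely many multiderivations is equationally
Noetherian, and so is its field of fractions. This covers differential
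polynomials with noncommuting derivations and free generic Poisson algebras.
For free Poisson algebras, where the Jacobi identity holds, we settle only the
case of one unknown.
\end{abstract}

\section{Introduction}

An algebra is \emph{equationally Noetherian} if every system of equations over
it, in finitely many unknowns, has the same solutions as some finite subsystem.
This property is what makes algebraic geometry over the algebra possible. Fields
have it by Hilbert's basis theorem. Fields of characteristic zero with finitely
many \emph{commuting} derivations have it by the Ritt--Raudenbush
theorem~\cite{Kolchin}.

For other algebras, the usual approach is to embed them in a structure governed
by one of these two theorems~\cite{Guba,MMU}. For linear algebras, such
embeddings by matrices or by differential formulas force polynomial identities,
and so they miss many free algebras. Whether the standard free algebras are
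equationally Noetherian is asked in several problem
lists~\cite{Plotkin,DMR,KM,Shevlyakov}.

We study free commutative algebras equipped with operations that are derivations
in each argument. Two examples show what has to be overcome. First, take two
derivations $\delta_1,\delta_2$ that need not commute, and the system
\begin{equation}\label{eq:bad}
  \delta_1\delta_2^{\,n}Y=0 \qquad (n\geq 0).
\end{equation}
On the field $k(v_0,v_1,\ldots)$ put $\delta_2v_n=v_{n+1}$, put $\delta_1v_N=1$,
and put $\delta_1v_n=0$ for $n\neq N$. Then $v_0$ satisfies all the equations
except the one with index $N$. Hence there is no general basis theorem to appeal
to, and a proof must use freeness.

Second, take one alternating bracket which satisfies the Leibniz rule, and free
generators $x_1,x_2$. Every $y\in k(x_1)$ satisfies
\[
  \{y,x_1\}=0, \qquad \{y,x_2\}=\frac{dy}{dx_1}\,\{x_1,x_2\}.
\]
Thus equations over the free algebra can express algebraic differential
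equations. An argument about the shape of terms alone will not do.

Our proof separates the two phenomena. We attach a nonnegative integer, the
\emph{excess}, to each finite system of coordinates. Given a solution, we express
it in coordinates of least excess. Apart from finitely many, all iterated
brackets of these coordinates are then new independent coordinates. What remains
involves finitely many functions of finitely many variables, whose partial
derivatives do commute.

\subsection*{Contributions and Outline.}
Section~\ref{sec:alg} defines bracket algebras. Section~\ref{sec:exp} introduces
expanding fields, an elementary class containing the fields of fractions of the
free bracket algebras. Section~\ref{sec:prop} proves a basis theorem that is
uniform over this class (Theorem~\ref{thm:uniform}). Section~\ref{sec:free}
derives the main result (Theorem~\ref{thm:main}) and a decision procedure for
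recursively defined families of equations (Theorem~\ref{thm:dec}). It also treats
equations in one unknown over free Poisson fields (Theorem~\ref{thm:poisson}).
We have not been able to treat free Poisson algebras with several unknowns.
Sections~\ref{sec:rel} and~\ref{sec:con} contain a comparison with the literature
and the remaining questions. One proof is deferred to the appendix.

\section{Bracket Algebras}\label{sec:alg}

Fix a field $k$ and a finite set of operation symbols. Each symbol $\omega$ has an
arity $q\geq1$ and is declared \emph{plain}, \emph{symmetric} or
\emph{alternating}.

\begin{definition}[Bracket Algebras]
A \emph{bracket algebra} is a commutative, associative, unital $k$-algebra $R$
with a map $\omega\colon R^q\to R$ for each symbol. This map must be a
$k$-derivation in each argument, and symmetric or alternating if so declared.
\end{definition}

A \emph{label} over a linearly ordered set $I$ is an expression
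$\omega(i_1,\ldots,i_q)$ with $i_1,\ldots,i_q\in I$. We require
$i_1\leq\cdots\leq i_q$ if $\omega$ is symmetric and $i_1<\cdots<i_q$ if it is
alternating. We write $\Lab(I)$ for the set of labels, $\Lab(n)$ for
$\Lab(\{1,\ldots,n\})$, and $a(n)$ for the cardinality of $\Lab(n)$. Given a
family $z=(z_i)_{i\in I}$ in a bracket algebra and a label
$s=\omega(i_1,\ldots,i_q)$, we put $s(z)=\omega(z_{i_1},\ldots,z_{i_q})$.

The following construction will be used several times. Let $R$ be a commutative
$k$-algebra with $k$-derivations $(\partial_i)_{i\in I}$ such that each element
is killed by all but finitely many of them. Choose $c_s\in R$ for $s\in\Lab(I)$,
and extend $c$ to all tuples of indices by symmetry or alternation. Then
\begin{equation}\label{eq:constr}
  \omega(f_1,\ldots,f_q)=\sum_{i_1,\ldots,i_q\in I}
  c_{\omega(i_1,\ldots,i_q)}\;\partial_{i_1}f_1\cdots\partial_{i_q}f_q
\end{equation}
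makes $R$ a bracket algebra.

For a set $X$, let $M(X)$ be the least set that contains $X$ and all labels over
$M(X)$. It is built, and linearly ordered, by induction on the degree, where
\[
  \deg x=1 \quad(x\in X),\qquad
  \deg\omega(e_1,\ldots,e_q)=1+\deg e_1+\cdots+\deg e_q .
\]
Let $G(X)$ be the polynomial ring $k[M(X)]$ and $K(X)$ its field of fractions.
We make both into bracket algebras by~\eqref{eq:constr}, using the partial
derivatives $\partial_e$ for $e\in M(X)$ and $c_s=s$.

The algebra $G(X)$ is the free bracket algebra on $X$. Indeed, a map from $X$ to
a bracket algebra extends recursively to $M(X)$, and then to a homomorphism of
$k$-algebras. This homomorphism preserves the operations on variables, and hence
everywhere by the Leibniz rule. With unary symbols only, $G(X)$ is the ring of
differential polynomials with noncommuting derivations. With one alternating
binary symbol, it is the free \emph{generic Poisson algebra}~\cite{KMLS}.

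A \emph{coefficient-free system} in the unknowns $Y=(Y_1,\ldots,Y_r)$ is a set
$S\subseteq G(Y)$, read as the equations $f=0$ for $f\in S$. An equation with
coefficients in $K(X)$ is given by an element of the localisation of
$G(X\cup Y)$ at $G(X)\setminus\{0\}$. After clearing its denominator, it is given
by an element of $G(X\cup Y)$.

We use the classical basis theorem in the following form.

\begin{theorem}[Ritt--Raudenbush~{\cite[Chapter III]{Kolchin}}]\label{thm:rr}
Let $F$ be a field of characteristic zero with finitely many commuting
derivations. The ring of differential polynomials over $F$ in finitely many
indeterminates satisfies the ascending chain condition on radical differential
ideals.
\end{theorem}

\section{Expanding Fields}\label{sec:exp}

In this section and the next, $k$ is perfect. Consider a bracket algebra $K$ that
is a field, a $K$-vector space $\Omega$, and a $k$-derivation
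$d\colon K\to\Omega$.

A \emph{frame} is a tuple $z=(z_1,\ldots,z_n)$ in $K$, with $n\geq0$, whose
differentials are linearly independent. For a frame $z$ we put
\begin{align*}
  V(z)&=\mathrm{span}_K\{dz_1,\ldots,dz_n\}, &
  K_z&=\{f\in K\mid df\in V(z)\},\\
  V^+(z)&=V(z)+\mathrm{span}_K\{d\,s(z)\mid s\in\Lab(n)\}.
\end{align*}
The set $K_z$ is a subfield of $K$ containing $k$. The formula
$df=\sum_i\partial_if\,dz_i$ defines $k$-derivations
$\partial_i\colon K_z\to K$. The \emph{excess} of $z$ is the integer
\[
  \ex(z)=\dim_K V^+(z)-a(n).
\]

\begin{definition}[Expanding Fields]\label{def:exp}
The triple $(K,\Omega,d)$ is an \emph{expanding field} if:
\begin{enumerate}
\item\label{E1} Whenever $\sum_j c_j\,df_j=0$, we have
  $\sum_j c_j\,\omega(\ldots,f_j,\ldots)=0$ for every symbol $\omega$, every
  argument position, and every fixed choice of the other arguments.
\item\label{E2} For every frame $z$, the derivations $\partial_i$ map $K_z$ to
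  itself and commute. In characteristic $p>0$ they also satisfy
  $\partial_i^{\,p}=0$.
\item\label{E3} Every frame has nonnegative excess.
\end{enumerate}
\end{definition}

Condition~\ref{E1} is the chain rule. Condition~\ref{E2} says that the elements
of $K_z$ behave as functions of $z_1,\ldots,z_n$. Condition~\ref{E3} is the one
that records freeness: modulo $V(z)$, the differentials of the $a(n)$ brackets
satisfy at most $n$ independent linear relations.

Each condition is a scheme of first-order sentences in the two-sorted language
with constants for the elements of $k$. So the expanding fields are the models of
a first-order theory $T_k$. This theory is recursively axiomatised when $k$ is
$\mathbb{Q}$ or $\mathbb{F}_p$.

\begin{theorem}[Free Fields are Expanding]\label{thm:freeexp}
For every set $X$, the field $K(X)$ with its K\"ahler differentials over $k$ is
an expanding field.
\end{theorem}

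The proof is in Appendix~\ref{app}.

\section{Properties of Expanding Fields}\label{sec:prop}

\subsection{Charts}

The first lemma is standard and uses only that $d$ is a $k$-derivation.

\begin{lemma}\label{lem:indep}
The entries of a frame are algebraically independent over $k$.
\end{lemma}
\begin{proof}
Let $P\neq0$ have least degree with $P(z)=0$. Applying $d$ shows that all partial
derivatives of $P$ vanish at $z$, so they are zero. In characteristic zero $P$ is
then constant, which is absurd. In characteristic $p$ it is a $p$-th power,
because $k$ is perfect, and this contradicts minimality.
\end{proof}

\begin{definition}[Charts]
Let $y\in K^r$ and $0\leq n\leq m$. A \emph{chart of type $(n,m)$} for $y$ is a
frame $z=(z_1,\ldots,z_m)$ such that $K_z$ contains $y_1,\ldots,y_r$ and all
$s(z)$ with $s\in\Lab(n)$.
\end{definition}

We now name the brackets not accounted for by a chart. Start with the indices
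$1,\ldots,m$. Suppose that the indices $1,\ldots,j$ have been introduced. If
$\Lab(j)\setminus\Lab(n)$ contains an unused label, choose one whose largest
index is least, breaking ties by a fixed rule. Call it $s_{j+1}$ and introduce
the index $j+1$. Otherwise stop.

Let $I$ be the finite or infinite set of all indices so obtained. Only finitely
many labels have a given largest index. Therefore $j\mapsto s_j$ is a bijection
from $\{j\in I\mid j>m\}$ onto $\Lab(I)\setminus\Lab(n)$. It depends only on
$(n,m)$. The \emph{continuation} of a chart is the family $(z_i)_{i\in I}$
defined recursively by $z_j=s_j(z)$ for $j>m$. The chart is \emph{free} if the
differentials of its continuation are linearly independent.

\begin{lemma}[Existence of Free Charts]\label{lem:chart}
Every finite tuple $y$ in an expanding field has a free chart.
\end{lemma}
\begin{proof}
Say that a frame $u$ \emph{covers} $y$ if $K_u$ contains all entries of $y$.
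A maximal subtuple of $y$ that is a frame covers $y$. By Condition~\ref{E3} we can
choose a frame $u=(z_1,\ldots,z_n)$ of least excess among those covering $y$.
Append suitable elements $s(u)$, with $s\in\Lab(n)$, to obtain a frame
$(z_1,\ldots,z_m)$ whose differentials are a basis of $V^+(u)$. This is a chart of
type $(n,m)$, and $\ex(u)=m-a(n)$.

We show by induction on $j\geq m$ that each initial segment
$z^j=(z_1,\ldots,z_j)$ of the continuation is a frame. This holds for $j=m$.
Assume it for $j$, and consider the family
\begin{equation}\label{eq:family}
  dz_1,\ldots,dz_m,\qquad d\,s(z)\quad\bigl(s\in\Lab(j)\setminus\Lab(n)\bigr).
\end{equation}
It contains $dz_{m+1},\ldots,dz_j$, and its span contains $d\,s(z)$ for
$s\in\Lab(n)$. Hence it spans $V^+(z^j)$. It has $m+a(j)-a(n)$ members. Since
$z^j$ covers $y$, the choice of $u$ gives
\[
  \dim V^+(z^j)=\ex(z^j)+a(j)\geq\ex(u)+a(j)=m+a(j)-a(n).
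\]
So the family~\eqref{eq:family} is linearly independent. If $j+1\in I$, then
$dz_1,\ldots,dz_{j+1}$ are distinct members of it. Thus $z^{j+1}$ is a frame.
\end{proof}

\subsection{Normal Forms}

Fix $r$ and a type $(n,m)$. Let $D$ be the ring of differential polynomials over
$k$, with commuting derivations $\partial_1,\ldots,\partial_m$, in the finitely
many differential indeterminates
\[
  Y_1,\ldots,Y_r,\qquad C_s\quad(s\in\Lab(n)).
\]
Let $E=D[Z]$, where $Z=(Z_j)_{j\in I,\,j>m}$ are ordinary indeterminates. Extend
$\partial_1,\ldots,\partial_m$ to $E$ so that they kill $Z$, and put
$\partial_j=\partial/\partial Z_j$ for $j>m$. Make $E$ a bracket algebra
by~\eqref{eq:constr}, with
\[
  c_s=C_s\quad(s\in\Lab(n)),\qquad c_{s_j}=Z_j\quad(j>m).
\]
The \emph{normal form} $N_f$ of $f\in G(Y)$ is its image under the homomorphism
$G(Y)\to E$ that fixes each $Y_l$.

A chart $z$ of type $(n,m)$ for $y$, in any expanding field $K$, determines a
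homomorphism of $k$-algebras $\ev\colon E\to K$ by
\[
  \theta Y_l\mapsto\theta y_l,\qquad
  \theta C_s\mapsto\theta\bigl(s(z)\bigr),\qquad
  Z_j\mapsto z_j .
\]
Here $\theta$ ranges over the monomials in $\partial_1,\ldots,\partial_m$, which
act on $K_z$ by Condition~\ref{E2}. We call $\ev$ an \emph{evaluation of type
$(n,m)$}. The chart is not assumed to be free.

\begin{lemma}[Soundness of Normal Forms]\label{lem:nf}
For every chart, every $F\in E$ and every $f\in G(Y)$:
\begin{enumerate}
\item\label{nf1} $d\,\ev(F)=\sum_{i\in I}\ev(\partial_iF)\,dz_i$;
\item\label{nf2} $f(y)=\ev(N_f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(Item~\ref{nf1}). As functions of $F$, both sides are $k$-derivations along
$\ev$. They agree on the generators $\theta Y_l$, $\theta C_s$ and $Z_j$.

(Item~\ref{nf2}). Apply Item~\ref{nf1} and Condition~\ref{E1} in each argument in
turn. This gives
\[
  \omega(\ev F_1,\ldots,\ev F_q)=\sum_{i_1,\ldots,i_q}
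  \omega(z_{i_1},\ldots,z_{i_q})\,
  \ev(\partial_{i_1}F_1\cdots\partial_{i_q}F_q).
\]
By construction, $\ev(c_s)=s(z)$ for every $s\in\Lab(I)$. So the right-hand side
is $\ev(\omega(F_1,\ldots,F_q))$. Thus $\ev$ is a homomorphism of bracket
algebras sending $Y_l$ to $y_l$.
\end{proof}

\begin{lemma}[Finite Determination]\label{lem:fin}
Let $\pp$ be the kernel of the evaluation given by a free chart. There is a
finite set $H\subseteq\pp$ such that every evaluation of the same type that kills
$H$ kills $\pp$.
\end{lemma}
\begin{proof}
\emph{Characteristic zero.} The chart is free, so Item~\ref{nf1} of
Lemma~\ref{lem:nf} shows that $\pp$ is stable under all $\partial_i$ with
$i\in I$. Let $F=\sum_\alpha F_\alpha Z^\alpha$ belong to $\pp$, with
$F_\alpha\in D$. If $\alpha$ has maximal total degree in this sum, then
$\partial^\alpha F=\alpha!\,F_\alpha$, so $F_\alpha\in\pp$. Subtracting
$F_\alpha Z^\alpha$ and repeating, we see that $\pp$ is generated by $\pp\cap D$.

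The ideal $\pp\cap D$ is a radical differential ideal of $D$. By
Theorem~\ref{thm:rr}, it is the least such ideal containing some finite set $H$.
Any evaluation $\ev'$ restricts on $D$ to a differential homomorphism into a
field. Hence $\ker\ev'\cap D$ is a radical differential ideal. If it contains
$H$, it contains $\pp\cap D$.

\emph{Characteristic $p>0$.} By Condition~\ref{E2}, every evaluation kills the
variables $\theta Y_l$ and $\theta C_s$ in which some exponent of $\theta$ is at
least $p$. The quotient of $E$ by these variables is a polynomial ring $k[W,Z]$
with $W$ finite. It suffices to prove that the image $\bar\pp$ of $\pp$ in this
ring is finitely generated.

The ideal $\bar\pp$ is prime, and $\bar\pp\cap k[Z]=0$ by
Lemma~\ref{lem:indep}. Its extension to the Noetherian ring $k(Z)[W]$ is generated
by finitely many elements of $\bar\pp$. They lie in $k[W,Z']$ for some finite
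$Z'\subseteq Z$. Let $\mathfrak q$ be the ideal of $k[W,Z]$ generated by
$\bar\pp\cap k[W,Z']$. It is finitely generated. It is also prime, since the
quotient is a polynomial ring over a domain. The primes
$\mathfrak q\subseteq\bar\pp$ avoid $k[Z]\setminus\{0\}$ and have the same
extension to $k(Z)[W]$. Therefore they are equal.
\end{proof}

\subsection{The Uniform Basis Theorem}

\begin{theorem}[Uniform Basis Theorem]\label{thm:uniform}
Every $S\subseteq G(Y_1,\ldots,Y_r)$ has a finite subset $S_0$ such that $S$ and
$S_0$ have the same solutions in every expanding field.
\end{theorem}
\begin{proof}
For a type $(n,m)$ and a finite subset $H$ of the corresponding ring $E$, let
$\varphi_{n,m,H}(y)$ say that $y$ has a chart of type $(n,m)$ whose evaluation
kills $H$. This is a first-order formula: the derivations $\partial_i$ are
definable from the chart, and $H$ involves finitely many variables. Let $\Phi$
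be the set of those formulas $\varphi_{n,m,H}$ which, in every expanding field,
are satisfied only by solutions of $S$.

We claim that every solution $y$ of $S$ in an expanding field satisfies a member
of $\Phi$. By Lemma~\ref{lem:chart}, $y$ has a free chart, say of type $(n,m)$.
Take $\pp$ and $H$ as in Lemma~\ref{lem:fin}. Then $\varphi_{n,m,H}(y)$ holds.
Moreover $N_f\in\pp$ for all $f\in S$, by Lemma~\ref{lem:nf}. Suppose that $y'$
satisfies $\varphi_{n,m,H}$ in some expanding field, with evaluation $\ev'$. Then
$\ev'$ kills $\pp$, and so $f(y')=\ev'(N_f)=0$ for all $f\in S$. Hence
$\varphi_{n,m,H}\in\Phi$, which proves the claim.

By the claim, the set
\[
  T_k\;\cup\;\{f(y)=0\mid f\in S\}\;\cup\;\{\neg\varphi(y)\mid\varphi\in\Phi\}
\]
has no model. By compactness, it still has none when $S$ is replaced by a
suitable finite subset $S_0$. So every solution of $S_0$ in an expanding field
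satisfies a member of $\Phi$, and is therefore a solution of $S$.
\end{proof}

\section{Properties of Free Algebras}\label{sec:free}

\subsection{Noetherianity}

\begin{theorem}[Noetherianity of Free Bracket Algebras]\label{thm:main}
Let $k$ be any field and $X$ a finite set. Then $G(X)$ and $K(X)$ are
equationally Noetherian. For a coefficient-free system, one finite subsystem
serves for all sets $X$, finite or infinite.
\end{theorem}
\begin{proof}
The algebras over $k$ embed in the corresponding algebras over the algebraic
closure of $k$. An equivalence of systems persists in subalgebras, so we may
assume that $k$ is perfect. The statement on coefficient-free systems follows
from Theorems~\ref{thm:freeexp} and~\ref{thm:uniform}.

A system with coefficients is given by a set $S\subseteq G(X\cup Y)$. Regard $S$
as coefficient-free in the finitely many unknowns $X\cup Y$, and take an
equivalent finite subsystem. Then give each unknown $x\in X$ the value $x$.
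\end{proof}

The linear span of $M(X)$ in $G(X)$ is closed under the operations. For a single
binary symbol, it is the free nonassociative, free commutative nonassociative or
free anticommutative algebra. These algebras therefore inherit the conclusion.
The anticommutative case is one of the questions in~\cite{Shevlyakov}.

\subsection{Decidability}

Since the basis theorem holds in an axiomatised class, it yields an algorithm.

\begin{theorem}[Decidability of Zeroness]\label{thm:dec}
Let $k$ be $\mathbb{Q}$ or $\mathbb{F}_p$. The following problem is decidable.
The input is a finite set $X$, a tuple $y^0\in G(X)^r$, tuples
$U_1,\ldots,U_t\in G(X\cup Y)^r$ and an element $f\in G(X\cup Y)$. The question is
whether $f$ vanishes at every tuple obtained from $y^0$ by finitely many updates
$y\mapsto U_i(y)$.
\end{theorem}
\begin{proof}
Store $X$ in extra components that the updates leave unchanged. We may then
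assume that $f$ and the $U_i$ are coefficient-free. Put
\[
  S_0=\{f\},\qquad S_{j+1}=\{f\}\cup\{g\circ U_i\mid g\in S_j,\ 1\leq i\leq t\}.
\]
These finite sets increase with $j$. The question is whether $y^0$ solves their
union.

By Theorem~\ref{thm:uniform} and the completeness theorem, for some $j$ the theory
$T_k$ proves that every solution of $S_j$ solves $S_{j+1}$. We find such a $j$ by
enumerating proofs. By Theorem~\ref{thm:freeexp}, the solution set of $S_j$ in
$K(X)$ is then closed under all updates. So the answer is positive exactly when
$y^0$ solves $S_j$, which is a finite computation with polynomials.
\end{proof}

In particular, equality is decidable for two infinite sequences defined by
recurrences that use sums, products and noncommuting derivations or brackets.

\subsection{One Unknown over Free Poisson Fields}

Let $X$ be finite and let $L=L(X)$ be the free Lie algebra, graded by length. The
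free Poisson algebra $P(X)$ is the symmetric algebra of $L$~\cite{Shestakov}. Let
$Q$ be its field of fractions. We identify the K\"ahler differentials of $Q$ with
$Q\otimes_kL$ by sending $de$ to $1\otimes e$ for $e\in L$. The \emph{order} of
$y\in Q$ is the least $N\geq0$ such that $dy\in Q\otimes L_{\leq N}$.

Theorem~\ref{thm:uniform} does not apply to these fields. Seven generators and
their $21$ pairwise brackets form a frame of length $28$. The Jacobi identity
gives $35$ independent relations among the brackets of this frame, so its excess
is negative. For one unknown we can argue directly.

We use three standard facts on free Lie algebras over a field~\cite{Reutenauer}.
The lexicographically least word of a nonzero homogeneous Lie polynomial is a
Lyndon word. No nonempty proper prefix of a Lyndon word is also a suffix. Finally,
by Shirshov's lemma, homogeneous elements are free generators of the subalgebra
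they generate, provided none of them lies in the subalgebra generated by the
others.

\begin{lemma}\label{lem:lie}
Over any field, let $v\in L(X)$ be nonzero and homogeneous of degree $N>m\geq1$.
The homomorphism $L(X\cup\{Y\})\to L(X)$ that fixes $X$ and sends $Y$ to $v$ is
injective on elements of degree at most $m$.
\end{lemma}
\begin{proof}
For a word $u=x_1\cdots x_\ell$ put $\ad_u=\ad\,x_1\cdots\ad\,x_\ell$. Let $w$ be
the least word of $v$, and fix $\ell<m$. The words $bwc$ with $|b|+|c|=\ell$ are
pairwise distinct. Otherwise $w$ would overlap itself with a shift between $1$ and
$\ell<N$. Since $bwc$ is the least word of $bvc$, the elements $bvc$ of the free
associative algebra are linearly independent.

For $|u|=\ell$, the element $\ad_u(v)$ is $uv$ plus a combination of elements
$bvc$ with $c$ nonempty. Hence the elements $\ad_u(v)$ with $|u|<m$ are linearly
independent. Their degrees lie in $[N,2N)$, so none is in the subalgebra generated
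by the others. They therefore freely generate a subalgebra, which lies in degrees
at least $N$.

An element of $L(X\cup\{Y\})$ of degree at most $m$ has the form $g_0+g_1$, where
$g_0\in L(X)_{\leq m}$ and $g_1$ is a Lie polynomial in the $\ad_u(Y)$ with
$|u|<m$. Suppose that its image is zero. Then $g_0=0$ by comparing degrees, and
$g_1=0$ by freeness.
\end{proof}

\begin{theorem}[Poisson Equations in One Unknown]\label{thm:poisson}
Let $k$ be any field.
\begin{enumerate}
\item\label{po1} Let $F\in P(X\cup\{Y\})$ be a nonzero polynomial in Lie elements
  of degree at most $m$, where $m\geq1$. Every $y\in Q$ with $F(y)=0$ has order at
  most $m$.
\item\label{po2} Every system of Poisson equations in one unknown over $Q$ is
  equivalent to a finite subsystem.
\end{enumerate}
\end{theorem}
\begin{proof}
Extending scalars, we may assume that $k$ is perfect. Let $e,e'$ range over a
homogeneous basis of $L$.

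(Item~\ref{po1}). Differentiating
$\{f,g\}=\sum_{e,e'}\partial_ef\,\partial_{e'}g\,[e,e']$ gives
\begin{equation}\label{eq:dp}
  d\{f,g\}=[df,dg]+\sum_e\bigl(\{\partial_ef,g\}+\{f,\partial_eg\}\bigr)\,de,
\end{equation}
where $[\,,\,]$ is the $Q$-bilinear bracket of the free Lie $Q$-algebra
$Q\otimes L$. The last sum has degree at most the larger of the orders of $f$ and
$g$.

Suppose that $y$ has order $N>m$, and let $v$ be the component of degree $N$ of
$dy$. Let $g$ be a Lie polynomial that is homogeneous of degree $i$ in $X$ and of
degree $j$ in $Y$. By~\eqref{eq:dp} and induction, $d(g(X,y))$ has degree at most
$i+jN$, and its component in that degree is $g(X,v)$.

Now let $g$ run through a basis of $L(X\cup\{Y\})_{\leq m}$ made of such
polynomials. By Lemma~\ref{lem:lie}, applied over $Q$, the elements $g(X,v)$ are
linearly independent. Hence so are the differentials $d(g(X,y))$. By
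Lemma~\ref{lem:indep}, the elements $g(X,y)$ are algebraically independent over
$k$. Thus $F(y)\neq0$.

(Item~\ref{po2}). Clear denominators. We may assume that the system contains a
nonzero $F$. By Item~\ref{po1} there is an $m$ such that every solution $y$ of $F$
satisfies $\partial_ey=0$ for $\deg e>m$.

Let $Q\{Y\}$ be the ring of differential polynomials for the finitely many
commuting derivations $\partial_e$ with $\deg e\leq m$. Let the remaining
$\partial_e$ act on coefficients only, and define a bracket on $Q\{Y\}$
by~\eqref{eq:constr} with structure elements $[e,e']$. Evaluation at any $y$ of
order at most $m$ preserves this bracket. So, for such $y$, each equation of the
system is equivalent to the vanishing of a fixed element of $Q\{Y\}$.

In characteristic zero, Theorem~\ref{thm:rr} selects finitely many of these
elements with the same zeros as all of them. In characteristic $p$ we have
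$\partial_e^{\,p}=0$ on $Q$. Only finitely many derivatives of $Y$ then matter, and
Hilbert's basis theorem makes the selection. The selected equations, together with
$F=0$, form the required subsystem.
\end{proof}

\section{Related Work}\label{sec:rel}

The closest work is by Mikhalev, Mustafa and Umirbaev~\cite{MMU}. In
characteristic zero, they prove that the Witt algebras, the left-symmetric Witt
algebras and the symplectic Poisson algebras are equationally Noetherian, as are
the free algebras of the varieties that these generate. Their idea of using the
Ritt--Raudenbush theorem for algebras with brackets is also used here. Their
representations have a fixed finite set of commuting derivations. Our commuting
derivations are chosen after the solution, and compactness removes the dependence
on this choice.

Le\'on S\'anchez and Sierra~\cite{LS} prove the ascending chain condition on
radical Poisson ideals for symmetric algebras of Dicksonian Lie algebras, in
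characteristic zero. Moosa and Scanlon~\cite{MS} develop the model theory of
fields with operators that satisfy no commutation rules. As~\eqref{eq:bad} shows,
the chain condition on all radical ideals fails in that generality. We prove it
for the ideals that come from solution sets in expanding fields.

Free Poisson fields are studied by Makar-Limanov and Umirbaev~\cite{MLU}, and
their generic counterparts in~\cite{KMLS,KSU}. Passing to the leading components
of differentials, as we do in Theorem~\ref{thm:poisson} and in the appendix, is a
technique from this line of work. The operation $B_\omega$ of the appendix is a
version of Koszul's bracket of one-forms. Choosing a frame of least excess is
analogous to taking a self-sufficient closure for a predimension, in the sense of
Hrushovski~\cite{Hrushovski}. The algorithm of Theorem~\ref{thm:dec} follows the
backward iteration used for polynomial automata~\cite{BDSW}, with provability in
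$T_k$ replacing ideal membership.

\section{Conclusions}\label{sec:con}

One inequality on dimensions, together with the usual rules of differential
calculus, restores a basis theorem for noncommuting derivations and for brackets.
The inequality holds in free bracket algebras in every characteristic, and it is
first-order, which also gives a decision procedure.

The Jacobi identity is the limit of the method. It makes the excess unbounded
below, so a frame of least excess need not exist. The order bound of
Theorem~\ref{thm:poisson} does not extend either: the equation
$[Y_1,x_1]+[Y_2,x_2]=0$ has solutions of arbitrarily high degree in a free Lie
algebra~\cite{RS}. Whether free Poisson algebras are equationally Noetherian in
two or more unknowns is therefore not answered here. It would also be useful to
bound the running time of the procedure in Theorem~\ref{thm:dec}, since
compactness gives no explicit bound.

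\appendix
\section{Proof of Theorem~\ref{thm:freeexp}}\label{app}

Write $K=K(X)$ and $M=M(X)$. The space $\Omega$ of K\"ahler differentials has the
basis $(de)_{e\in M}$. We grade it by $\deg de=\deg e$. For $v\in\Omega$, write
$v=\sum_ev_e\,de$. If $v\neq0$, let $\bar v$ be its nonzero homogeneous component
of highest degree.

Each symbol $\omega$ gives two $K$-multilinear maps
$\hat\omega\colon\Omega^q\to K$ and $\omega^\circ\colon\Omega^q\to\Omega$, defined
by
\[
  \hat\omega(de_1,\ldots,de_q)=\omega(e_1,\ldots,e_q),\qquad
  \omega^\circ(de_1,\ldots,de_q)=d\,\omega(e_1,\ldots,e_q).
\]
By~\eqref{eq:constr}, $\hat\omega(df_1,\ldots,df_q)=\omega(f_1,\ldots,f_q)$. Put
\begin{equation}\label{eq:B}
  B_\omega(v_1,\ldots,v_q)=\omega^\circ(v_1,\ldots,v_q)
  +\sum_{l=1}^q\sum_{e\in M}
  \hat\omega\bigl(v_1,\ldots,d((v_l)_e),\ldots,v_q\bigr)\,de,
\end{equation}
where $d((v_l)_e)$ stands in position $l$.

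\begin{lemma}\label{lem:B}
If $z$ is a frame and $v_1,\ldots,v_q\in V(z)$, then
$B_\omega(v_1,\ldots,v_q)\in V^+(z)$.
\end{lemma}
\begin{proof}
Differentiate~\eqref{eq:constr} and use that the $\partial_e$ commute. This gives
\[
  B_\omega(df_1,\ldots,df_q)=d\,\omega(f_1,\ldots,f_q).
\]
So the claim holds when each $v_l$ is one of the $dz_i$. The map $B_\omega$ is
additive in each argument, and for $c\in K$ we have
\[
  B_\omega(\ldots,c\,v_l,\ldots)
  =c\,B_\omega(\ldots,v_l,\ldots)+\hat\omega(\ldots,dc,\ldots)\,v_l .
\]
Hence, on arguments from $V(z)$, it is $K$-multilinear modulo $V(z)$. The general
case follows.
\end{proof}

\begin{lemma}\label{lem:inj}
If $w_1,\ldots,w_n\in\Omega$ are linearly independent, then so are the $a(n)$
vectors $\omega^\circ(w_{i_1},\ldots,w_{i_q})$ with
$\omega(i_1,\ldots,i_q)\in\Lab(n)$.
\end{lemma}
\begin{proof}
Let $T_\omega$ be the $q$-th tensor, symmetric or exterior power of $\Omega$,
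according to the kind of $\omega$. The maps $\omega^\circ$ induce a linear map
$\bigoplus_\omega T_\omega\to\Omega$. The standard basis of its domain is indexed
by $\Lab(M)$, and the basis vector with index $s$ is sent to the basis vector
$ds$ of $\Omega$. So this map is injective.

Now complete $w_1,\ldots,w_n$ to an ordered basis of $\Omega$. The tensors indexed
by $\Lab(n)$ belong to the resulting basis of $\bigoplus_\omega T_\omega$. Their
images are therefore independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:freeexp}]
We check the conditions of Definition~\ref{def:exp} in order.

\smallskip\noindent\emph{Condition~\ref{E1}.}
This follows from the $K$-multilinearity of $\hat\omega$.

\smallskip\noindent\emph{Condition~\ref{E2}.}
Let $z$ be a frame and $df=\sum_if_i\,dz_i$. Exterior differentiation gives
$\sum_idf_i\wedge dz_i=0$. Expand the $df_i$ in a basis of $\Omega$ containing
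$dz_1,\ldots,dz_n$. The identity forces $df_i=\sum_jf_{ij}\,dz_j$ with
$f_{ij}=f_{ji}$. So the $\partial_i$ preserve $K_z$ and commute.

In characteristic $p$, choose a $K$-linear form $\lambda$ on $\Omega$ with
$\lambda(dz_i)=1$ and $\lambda(dz_j)=0$ for $j\neq i$. The derivation
$\lambda\circ d$ of $K$ extends $\partial_i$. Its $p$-th power is again a
$k$-derivation of $K$, so it factors through $d$ by a $K$-linear form. This power
kills every $z_j$, and hence it kills $K_z$.

\smallskip\noindent\emph{Condition~\ref{E3}.}
Let $z$ be a frame of length $n$. Choose a basis $u_1,\ldots,u_n$ of $V(z)$ adapted
to the filtration by degree, so that $\bar u_1,\ldots,\bar u_n$ are linearly
independent. For $s=\omega(i_1,\ldots,i_q)\in\Lab(n)$, put
$b_s=B_\omega(u_{i_1},\ldots,u_{i_q})$. By Lemma~\ref{lem:B}, $b_s\in V^+(z)$.

The double sum in~\eqref{eq:B} has degree at most $\max_l\deg\bar u_{i_l}$. The
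vector $\omega^\circ(\bar u_{i_1},\ldots,\bar u_{i_q})$ is homogeneous of the larger
degree $1+\sum_l\deg\bar u_{i_l}$, and it is nonzero by Lemma~\ref{lem:inj}.
Therefore
\[
  \bar b_s=\omega^\circ(\bar u_{i_1},\ldots,\bar u_{i_q}).
\]
By Lemma~\ref{lem:inj} these highest components are linearly independent, and
hence so are the $b_s$. Thus $\dim V^+(z)\geq a(n)$.
\end{proof}

\end{document}
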